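\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hoh}{{\dot H^{1/2}}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The strong Szeg\H{o} theorem for Jacobi matrices]
{A short proof of the strong Szeg\H{o} theorem for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryckman described the spectral measures of the Jacobi matrices for
which the tails of $\sum b_k$ and $\sum(a_k^2-1)$ belong to $l^2_1$.
We give a short, elementary derivation of his theorem from the
Golinskii--Ibragimov theorem on the circle. Eigenvalues and spectral
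edges are both handled by multiplying the measure by a linear
function, and the estimates concern a single scalar recursion.
\end{abstract}

\maketitle

\section{Introduction}
We first fix notation. Let
$$J=\begin{pmatrix}
b_1&a_1&0\\
a_1&b_2&\ddots\\
0&\ddots&\ddots
\end{pmatrix},\qquad a_n>0,\quad b_n\in\R,$$
be a bounded Jacobi matrix, and let $\nu$ be its spectral measure at
the first basis vector. The map $J\mapsto\nu$ is a bijection onto the
probability measures on $\R$ whose support is compact and infinite.
We write $\propto$ for equality of measures up to a positive constant.
When the series converge, possibly conditionally, set
$$\lambda_n=-\sum_{k=n+1}^\infty b_k,\qquad
\kappa_n=-\sum_{k=n+1}^\infty(a_k^2-1).$$

The space $l^2_1$ consists of the sequences with
$\|u\|^2:=\sum_{n\ge1}n|u_n|^2<\infty$, and $\hoh$ of the integrable
functions on $\partial\D$ with $\sum_{n\in\Z}|n||\hat f(n)|^2<\infty$.
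Let $\W$ be the set of weights on $[-2,2]$ of the form
\begin{equation}\label{weights}
v(x)=(2-x)^i(2+x)^j\frac{v_0(x)}{\sqrt{4-x^2}},\qquad
i,j\in\{0,1\},\quad \log v_0(2\cos\theta)\in\hoh .
\end{equation}

Our purpose is to give a new proof of the main theorem of
\cite{Ryckman}.\footnote{There, convergence of the two series is a
standing hypothesis. It forces the essential spectrum to be $[-2,2]$,
so the spectral condition in \cite{Ryckman} is the same as (2) below.}

\begin{theorem}[Ryckman]\label{main}
For a bounded Jacobi matrix $J$, these conditions are equivalent:
\begin{enumerate}
\item The sequences $\lambda$ and $\kappa$ exist and belong to $l^2_1$.
\item The measure $\nu$ is the sum of $v(x)\,dx$, with $v\in\W$, and
finitely many point masses in $\R\setminus[-2,2]$.
\end{enumerate}
\end{theorem}

We write $\nu\in\cR$ if (1) holds and $\nu\in\cS$ if (2) holds.

As in \cite{Ryckman}, the one deep input is the classical theorem on
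the circle.\footnote{See \cite{GI,Ibragimov}, or
\cite[Chapter 6]{Simon}.} A probability measure $\mu$ on $\partial\D$
with infinite support has monic orthogonal polynomials $\Phi_k$ and
Verblunsky coefficients $\alpha_k\in\D$, linked by the Szeg\H{o}
recursion
\begin{equation}\label{szego}
\Phi_{k+1}(z)=z\Phi_k(z)-\bar\alpha_kz^k\overline{\Phi_k(1/\bar z)},
\qquad k\ge0.
\end{equation}

\begin{theorem}[Golinskii--Ibragimov]\label{GI}
For such a measure, $\alpha\in l^2_1$ if and only if
$d\mu=w\frac{d\theta}{2\pi}$ with $\log w\in\hoh$.
\end{theorem}

Two obstacles separate Theorem \ref{GI} from Theorem \ref{main}: the
eigenvalues, and the four choices of $(i,j)$. In \cite{Ryckman} they
are overcome by double commutation, two theories of asymptotic
integration, direct and inverse Geronimus relations for four
Szeg\H{o} maps, and subordinacy theory. We know of no other approach
to the full theorem.\footnote{This describes the arXiv version. We
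have not seen the erratum \cite{Erratum} or Ryckman's thesis. The later
paper \cite{GKY} cites both and quotes a statement equivalent to
Theorem \ref{main}.} Ryckman's shorter argument in \cite{Ryckman2}
treats the smaller spaces $l^2_1\cap l^1$ and $l^1_s$, $s\ge1$. It
rests on the Wiener--L\'evy theorem, which is unavailable here because
$\hoh$ is not an algebra.

We keep Ryckman's plan of removing the eigenvalues and then passing to
the circle, but meet both obstacles with one operation, the
\emph{Christoffel transform}
\begin{equation}\label{christoffel}
d\tilde\nu\propto(E-x)\,d\nu,\qquad E\ge\max\supp\nu.
\end{equation}
If $E>2$ is the top eigenvalue, this deletes it. If $E=2$, it changes
$i=0$ into $i=1$. In Section 2 we see that its effect on the Jacobi
parameters telescopes, and in Section 3 we deduce

\begin{proposition}\label{remove}
Let $E>2$ in \eqref{christoffel}. Then $\nu\in\cR$ if and only if
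$\tilde\nu\in\cR$, and $\nu\in\cS$ if and only if $\tilde\nu\in\cS$.
\end{proposition}

The reflection $x\mapsto-x$ changes the sign of $b$, fixes $a$, and
preserves $\cR$ and $\cS$. Thus every statement about the right end of
the spectrum has a mirror image at the left end.

Section 4 translates Theorem \ref{GI} to the interval, and Section 5
proves $(2)\Rightarrow(1)$. In Section 6 we invert
\eqref{christoffel} at $E=2$, which gives $(1)\Rightarrow(2)$ in
Section 7. No result of \cite{Ryckman} or \cite{Ryckman2} is assumed.

\section{The Christoffel transform}
The monic orthogonal polynomials of $\nu$ satisfy $P_{-1}=0$, $P_0=1$
and
\begin{equation}\label{recurrence}
P_{n+1}=(x-b_{n+1})P_n-a_n^2P_{n-1}.
\end{equation}
Let $E\ge\max\supp\nu$. The zeros of $P_n$ lie strictly to the left of
$E$, so
$$q_n=\frac{P_n(E)}{P_{n-1}(E)},\qquad e_n=\frac{a_n^2}{q_n}
\qquad(n\ge1)$$
are positive. With $e_0=0$, they are determined recursively by
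\begin{equation}\label{LU}
E-b_n=q_n+e_{n-1},\qquad a_n^2=q_ne_n\qquad(n\ge1).
\end{equation}
In particular $q$ is the solution, with $q_1=E-b_1$, of the
\emph{Riccati equation}
\begin{equation}\label{riccati}
t_{n+1}=E-b_{n+1}-\frac{a_n^2}{t_n}.
\end{equation}
Objects attached to $\tilde\nu$ will carry a tilde. The next lemma is
classical.\footnote{These are the formulas for kernel polynomials
\cite[Chapter I]{Chihara}, also known as Rutishauser's $qd$ step. For
the same operation as a Darboux transformation, or single commutation,
see \cite{BM,GT}.}

\begin{lemma}\label{qd}
For $n\ge0$,
\begin{equation}\label{kernel}
(x-E)\tilde P_n=P_{n+1}-q_{n+1}P_n,\qquad
P_n=\tilde P_n-e_n\tilde P_{n-1},
\end{equation}
and for $n\ge1$,
\begin{equation}\label{UL}
E-\tilde b_n=q_n+e_n,\qquad \tilde a_n^2=q_{n+1}e_n.
\end{equation}
\end{lemma}

\begin{proof}
The monic polynomial $P_{n+1}-q_{n+1}P_n$ vanishes at $E$ and is
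$\nu$-orthogonal to all polynomials of degree less than $n$. So its
quotient by $x-E$ is $\tilde P_n$. By \eqref{recurrence} and
\eqref{LU},
$$(x-E)P_n=(P_{n+1}-q_{n+1}P_n)-e_n(P_n-q_nP_{n-1}),$$
and division by $x-E$ gives the second identity in \eqref{kernel}.
Substituting it into the first gives
$$(x-E)\tilde P_n=\tilde P_{n+1}-(q_{n+1}+e_{n+1})\tilde P_n
+q_{n+1}e_n\tilde P_{n-1},$$
which is \eqref{UL}.
\end{proof}

We use the following facts without comment. The space $l^2_1$ is
invariant under shifts. If finitely many sequences lie in
$c_1+l^2_1,\dots,c_m+l^2_1$ for constants $c_k$, then applying a
function $F$ that is smooth near $c=(c_1,\dots,c_m)$ gives a sequence
in $F(c)+l^2_1$. If $\nu\in\cR$, then $b$ and $a^2-1$ lie in $l^2_1$,
being the differences of $\lambda$ and $\kappa$. We also need one
inequality, which appears in \cite[Section 2]{Ryckman}.

\begin{lemma}\label{tails}
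If $u,y\in l^2_1$ and $\eta_n=\sum_{k\ge n}u_ky_k$, then
$\|\eta\|\le\|u\|\,\|y\|$.
\end{lemma}

\begin{proof}
Both $\sup_n n|\eta_n|$ and $\sum_n|\eta_n|$ are at most
$\sum_k k|u_ky_k|\le\|u\|\,\|y\|$, and $\|\eta\|^2$ is at most their
product.
\end{proof}

\begin{lemma}\label{telescope}
Suppose $q\in c+l^2_1$ and $e\in c'+l^2_1$ for constants $c,c'$. Then
$\nu\in\cR$ if and only if $\tilde\nu\in\cR$.
\end{lemma}

\begin{proof}
By \eqref{LU} and \eqref{UL},
\begin{align*}
\tilde b_n-b_n&=e_{n-1}-e_n,\\
\tilde a_n^2-a_n^2&=c'(q_{n+1}-q_n)+(e_n-c')(q_{n+1}-q_n).
\end{align*}
The last product is covered by Lemma \ref{tails}, and the other terms
telescope. So both differences are summable, with tail sums in
$l^2_1$.
\end{proof}

Now let $\supp\nu\subseteq[-2,2]$ and $E=2$. The sequence $q$ and its
mirror image are
$$q_n=\frac{P_n(2)}{P_{n-1}(2)},\qquad
r_n=-\frac{P_n(-2)}{P_{n-1}(-2)}.$$
Call such a measure \emph{good at $2$} if $q\in1+l^2_1$, and
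\emph{good at $-2$} if $r\in1+l^2_1$.

\begin{lemma}\label{multiply}
Let $\nu\in\cR$ be good at $2$, and let $d\tilde\nu\propto(2-x)\,d\nu$.
Then $\tilde\nu\in\cR$, and $\tilde\nu$ is good at $-2$ if and only if
$\nu$ is.
\end{lemma}

\begin{proof}
Both $q$ and $e=a^2/q$ lie in $1+l^2_1$, so $\tilde\nu\in\cR$ by Lemma
\ref{telescope}. At $x=-2$, the identities \eqref{kernel} read
$4\tilde P_n=(q_{n+1}+r_{n+1})P_n$ and
$P_n=(1+e_n/\tilde r_n)\tilde P_n$. Hence
$$(q_{n+1}+r_{n+1})(1+e_n/\tilde r_n)=4.$$
Solving for $r_{n+1}$ or for $\tilde r_n$ shows that $r\in1+l^2_1$
exactly when $\tilde r\in1+l^2_1$.
\end{proof}

\section{Removing eigenvalues}
Proposition \ref{remove} rests on the following weighted form of
Poincar\'e's theorem on recurrences.

\begin{lemma}\label{poincare}
Let $\nu\in\cR$ and $E=\beta+\beta^{-1}$ with $\beta>1$. Every positive
solution of \eqref{riccati} lies in $\rho+l^2_1$, where $\rho=\beta$
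or $\rho=\beta^{-1}$.
\end{lemma}

\begin{proof}
The positive numbers $t_{n+1}$ and $a_n^2/t_n$ have bounded sum and
$a_n\to1$, so $t$ and $1/t$ are bounded. Therefore
$$t_{n+1}=E-1/t_n+\gamma_n,\qquad\gamma\in l^2_1.$$
For large $n$ we have $|\gamma_n|<E-2$, and then $t_n\ge1$ implies
$t_{n+1}\ge1$. This leaves two cases.

If $t_n\ge1$ for all large $n$, take $\rho=\beta$. Since
$t_{n+1}-\rho=(t_n-\rho)/(\rho t_n)+\gamma_n$, for large $n$ we have
$$|t_{n+1}-\rho|\le\beta^{-1}|t_n-\rho|+|\gamma_n|.$$
If $t_n<1$ for all large $n$, take $\rho=\beta^{-1}$. The same identity
now gives
$$|t_n-\rho|\le\beta^{-1}|t_{n+1}-\rho|+|\gamma_n|.$$
Iterate the first inequality toward smaller indices, or the second
toward larger indices using that $t$ is bounded. In both cases
$$|t_n-\rho|\le C\beta^{-n}
+\beta\sum_{k\in\Z}\beta^{-|k|}|\gamma_{n+k}|,$$
where $\gamma_m=0$ for $m\le0$. The sequence $n\mapsto\gamma_{n+k}$ has
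norm at most $(1+|k|)^{1/2}\|\gamma\|$, so the right side is in
$l^2_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{remove}]
If $\nu\in\cR$, then $q\in\rho+l^2_1$ by Lemma \ref{poincare}, and so
$e=a^2/q\in\rho^{-1}+l^2_1$. Suppose instead that $\tilde\nu\in\cR$.
By \eqref{UL},
$$e_{n+1}=E-\tilde b_{n+1}-\tilde a_n^2/e_n,$$
which is the Riccati equation for $\tilde\nu$. So $e\in\rho+l^2_1$, and
$q_{n+1}=\tilde a_n^2/e_n$ gives $q\in\rho^{-1}+l^2_1$. In either case
Lemma \ref{telescope} puts both measures in $\cR$.

For $\cS$, note that $\nu$ is a multiple of $(E-x)^{-1}\tilde\nu$ plus
a possible point mass at $E$, and that $\log(E-2\cos\theta)$ is smooth.
\end{proof}

Suppose $\supp\nu\setminus[-2,2]$ is finite. Proposition \ref{remove}
and its mirror image let us delete these points one at a time,
outermost first, without affecting membership in $\cR$ or in $\cS$.

\section{The Geronimus relations}
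A measure $\nu$ on $[-2,2]$ is the image, under $x=z+z^{-1}$, of a
unique conjugation-invariant measure $\mu$ on $\partial\D$. The
$\alpha_k$ and the coefficients of $\Phi_k$ are then real. This is the
only Szeg\H{o} map we need.\footnote{Formula \eqref{PPhi} is
Szeg\H{o}'s \cite[Section 11.5]{Szego}, and
\eqref{qr}--\eqref{direct} go back to Geronimus \cite{Geronimus}; see
also \cite{DK}. Their use in this problem comes from \cite{Ryckman}.}

\begin{proposition}\label{circle}
A measure $\nu$ on $[-2,2]$ is good at both $2$ and $-2$ if and only if
$d\nu=v\,dx$ with $v$ as in \eqref{weights} and $i=j=0$. In that case
$\nu\in\cR$.
\end{proposition}

\begin{proof}
For $n\ge1$,
\begin{equation}\label{PPhi}
P_n(z+z^{-1})=z^{1-n}\Phi_{2n-1}(z)+z^{n-1}\Phi_{2n-1}(z^{-1}).
\end{equation}
Indeed, the right side is a monic polynomial of degree $n$ in
$z+z^{-1}$, and each of its two terms is $\mu$-orthogonal to $z^k$ for
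$|k|<n$. Put $z=\pm1$ and apply \eqref{szego} twice to get
\begin{equation}\label{qr}
q_{n+1}=(1-\alpha_{2n-1})(1-\alpha_{2n}),\qquad
r_{n+1}=(1-\alpha_{2n-1})(1+\alpha_{2n}).
\end{equation}
Equivalently,
\begin{equation}\label{inverse}
\alpha_{2n-1}=1-\frac{q_{n+1}+r_{n+1}}2,\qquad
\alpha_{2n}=\frac{r_{n+1}-q_{n+1}}{r_{n+1}+q_{n+1}}.
\end{equation}
So $\nu$ is good at both edges if and only if $\alpha\in l^2_1$. Also,
$d\nu=v_0(x)(4-x^2)^{-1/2}dx$ if and only if
$d\mu=\pi v_0(2\cos\theta)\frac{d\theta}{2\pi}$. The equivalence now
follows from Theorem \ref{GI}.

At $x=\pm2$, the recurrence \eqref{recurrence} gives
$$q_{n+1}+a_n^2/q_n=2-b_{n+1},\qquad r_{n+1}+a_n^2/r_n=2+b_{n+1}.$$
Solving these linear equations with the help of \eqref{qr}, we find for
$n\ge2$
\begin{equation}\label{direct}
\begin{split}
a_n^2&=(1-\alpha_{2n-3})(1-\alpha_{2n-2}^2)(1+\alpha_{2n-1}),\\
b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
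\end{split}
\end{equation}
The linear parts of $a_n^2-1$ and $b_{n+1}$ are
$\alpha_{2n-1}-\alpha_{2n-3}$ and $\alpha_{2n}-\alpha_{2n-2}$, which
telescope. If $\alpha\in l^2_1$, every other term is a product of two
$l^2_1$ sequences, and Lemma \ref{tails} gives $\nu\in\cR$.
\end{proof}

\section{Proof of Theorem \ref{main} ($(2)\Rightarrow(1)$)}
Let $\nu\in\cS$. By Section 3 we may assume that $d\nu=v\,dx$ with $v$
as in \eqref{weights}. The exponential of a function in $\hoh$ is
integrable,\footnote{This is standard. If $h\in\hoh$ has mean zero and
$p>2$, the Hausdorff--Young and H\"older inequalities give
$\|h\|_{L^p}\le C\bigl(\sum_{n\ne0}|n|^{-p/(p-2)}\bigr)^{1/2-1/p}
\le C\sqrt p$, where $C^2=\sum|n||\hat h(n)|^2$. Now sum the
exponential series.} so there is a probability measure
$d\nu_0\propto v_0(x)(4-x^2)^{-1/2}dx$.

By Proposition \ref{circle}, $\nu_0$ lies in $\cR$ and is good at both
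edges. By Lemma \ref{multiply}, the probability measure
$d\nu_1\propto(2-x)^i\,d\nu_0$ lies in $\cR$ and is good at $-2$. By
the mirror image of that lemma, $d\nu\propto(2+x)^j\,d\nu_1$ lies in
$\cR$.\qed

\section{The Riccati equation at the edge}
For the converse we need the following.

\begin{proposition}\label{divide}
Let $\nu\in\cR$.
\begin{enumerate}
\item[(a)] The set $\supp\nu\setminus[-2,2]$ is finite.
\item[(b)] If it is empty, then $d\nu\propto(2-x)^i\,d\hat\nu$ for some
$i\in\{0,1\}$ and some $\hat\nu\in\cR$ that is supported in $[-2,2]$
and good at $2$.
\end{enumerate}
\end{proposition}

Throughout this section $\nu\in\cR$ and $E=2$. We construct one
solution of \eqref{riccati} near infinity and then continue it back to
$n=1$.\footnote{The contraction is a scalar version of the one applied
to the Geronimus relations in \cite[Section 2]{Ryckman2}. The
continuation adapts the classical characterization of minimal positive
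solutions by a divergent series; compare \cite[Chapter 2]{Teschl} and
\cite[Chapter III]{Chihara}.}

\begin{lemma}\label{contraction}
For some $N$, equation \eqref{riccati} has a positive solution
$(t_n)_{n\ge N}$ in $1+l^2_1$.
\end{lemma}

\begin{proof}
With $t_n=1+u_n\ne0$, equation \eqref{riccati} is equivalent to
$$u_n-u_{n+1}=(a_n^2-1)+b_{n+1}+u_n(u_{n+1}+b_{n+1}).$$
This holds for any fixed point of
$$(Tu)_n=g_n+\sum_{k\ge n}u_k(u_{k+1}+b_{k+1}),\qquad
g_n=-\kappa_{n-1}-\lambda_n.$$
Restrict all sequences to $n\ge N$, with $N$ so large that
$\|g\|,\|b\|\le\frac18$. The left shift does not increase the norm. So
for $\|u\|,\|u'\|\le\frac14$, Lemma \ref{tails} gives
\begin{gather*}
\|Tu\|\le\tfrac18+\tfrac14\cdot\tfrac38<\tfrac14,\\
\|Tu-Tu'\|\le(\|u\|+\|u'\|+\|b\|)\|u-u'\|\le\tfrac58\|u-u'\|.
\end{gather*}
Hence $T$ has a fixed point with $\|u\|\le\frac14$, and then
$t_n\ge\frac34$.
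\end{proof}

\begin{lemma}\label{extend}
If $\supp\nu\subseteq[-2,2]$, this solution extends to all $n\ge1$,
remains positive, and has $t_1\le q_1$.
\end{lemma}

\begin{proof}
We first show that $t_N\le q_N$. Put $d_n=t_n-q_n$ and suppose
$d_N>0$. Since $t$ and $q$ are positive solutions of \eqref{riccati},
$d_{n+1}=a_n^2d_n/(q_nt_n)$, so $d_n>0$ for all $n\ge N$. With
$\pi_n=\prod_{k=N}^{n-1}a_k^2/t_k^2$ we obtain
$$\frac{\pi_{n+1}}{d_{n+1}}=\frac{\pi_nq_n}{t_nd_n}
=\frac{\pi_n}{d_n}-\frac{\pi_n}{t_n},
\qquad\text{and hence}\qquad
\sum_{n\ge N}\frac{\pi_n}{t_n}\le\frac1{d_N}.$$
But $\log(a^2/t^2)\in l^2_1$, so $|\log\pi_n|=O(\sqrt{\log n})$ by
Cauchy--Schwarz. Thus $\pi_n\ge1/n$ for large $n$. As $t_n\to1$, the
series diverges, a contradiction.

Now descend from $n=N$. If $0<t_{n+1}\le q_{n+1}$, then
$2-b_{n+1}-t_{n+1}\ge a_n^2/q_n$. So
$t_n:=a_n^2/(2-b_{n+1}-t_{n+1})$ lies in $(0,q_n]$ and satisfies
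\eqref{riccati}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{divide}]
Let $t$ be any positive solution of \eqref{riccati} on $n\ge N$, and
let $f$ be finitely supported with $f_n=0$ for $n<N$. Expanding the
squares shows that
\begin{equation}\label{squares}
\langle f,(2-J)f\rangle=(2-b_N-t_N)|f_N|^2
+\sum_{n\ge N}\frac{|t_nf_n-a_nf_{n+1}|^2}{t_n}.
\end{equation}
This identity is valid for every Jacobi matrix.

(a) By Lemma \ref{contraction} and \eqref{squares}, the form of $2-J$
is nonnegative on a subspace of codimension $N$. So the spectral
subspace of $J$ for $(2,\infty)$ has dimension at most $N$. Reflection
handles $(-\infty,-2)$.

(b) Take $t$ from Lemma \ref{extend}. If $t_1=q_1$, then
$q=t\in1+l^2_1$, and we take $i=0$ and $\hat\nu=\nu$. If $t_1<q_1$, put
$$\hat e_0=0,\qquad \hat e_n=t_n,\qquad \hat q_n=2-b_n-t_n
\qquad(n\ge1).$$
Then $\hat q_1=q_1-t_1$ and $\hat q_{n+1}=a_n^2/t_n$. So for $n\ge1$
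both $\hat q$ and $\hat e$ are positive, and they lie in $1+l^2_1$.
Define a bounded Jacobi matrix $\hat J$, with spectral measure
$\hat\nu$, by
$$2-\hat b_n=\hat q_n+\hat e_{n-1},\qquad
\hat a_n^2=\hat q_n\hat e_n.$$
The sequence $\hat q$ solves the Riccati equation for $\hat J$, with
$\hat q_1=2-\hat b_1$. So \eqref{squares} with $N=1$ gives
$\hat J\le2$, and $\hat q,\hat e$ are the sequences that \eqref{LU}
attaches to $\hat\nu$.

By \eqref{UL}, the Christoffel transform of $\hat\nu$ at $2$ has
parameters
$$2-\hat q_n-\hat e_n=b_n,\qquad \hat q_{n+1}\hat e_n=a_n^2.$$
That is, $d\nu\propto(2-x)\,d\hat\nu$. In particular
$\supp\hat\nu\subseteq[-2,2]$. Finally, $\hat\nu$ is good at $2$
because $\hat q\in1+l^2_1$, and $\hat\nu\in\cR$ by Lemma
\ref{telescope}.
\end{proof}

\section{Proof of Theorem \ref{main} ($(1)\Rightarrow(2)$)}
Let $\nu\in\cR$. By Proposition \ref{divide}(a) and Section 3, we may
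assume that $\supp\nu\subseteq[-2,2]$. Apply the mirror image of
Proposition \ref{divide}(b), and then that statement itself. This gives
$i,j\in\{0,1\}$ and measures $\nu_1,\nu_0\in\cR$ on $[-2,2]$ with
$$d\nu\propto(2+x)^j\,d\nu_1,\qquad d\nu_1\propto(2-x)^i\,d\nu_0,$$
where $\nu_1$ is good at $-2$ and $\nu_0$ is good at $2$. Then $\nu_0$
is also good at $-2$, trivially if $i=0$ and by Lemma \ref{multiply} if
$i=1$. By Proposition \ref{circle},
$d\nu_0=v_0(x)(4-x^2)^{-1/2}dx$ with $\log v_0(2\cos\theta)\in\hoh$.
Hence $d\nu=v\,dx$ with $v\in\W$.\qed

\end{document}
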